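\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\qed}{\ \hfill\mbox{$\Box$}\vspace{\baselineskip}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent {\bf Proof:}}{{\qed}}

\newcommand{\iv}{{\mathcal I}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Linear inequalities for Eulerian partially ordered sets\\
beyond rank seven}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The flag vector of an Eulerian poset satisfies the generalized
Dehn-Sommerville equations.
After rescaling, it also satisfies every linear inequality valid for all
graded posets.
Bayer and Hetyei showed that through rank seven these conditions imply all
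linear inequalities for Eulerian posets, and they left the higher ranks open.
This paper settles the question in every rank.
The conditions suffice in rank eight, and in no larger rank.
In rank nine a missing inequality is given explicitly in terms of the
$cd$-index.
The threshold is the same for half-Eulerian and $k$-Eulerian posets.
\end{abstract}

\section{Introduction}

The flag vector of a graded partially ordered set (poset) counts its chains
according to their ranks.
For several classes of posets the linear conditions on this vector are fully
understood.
Billera and Hetyei (\cite{Billera-Hetyei}) found all the inequalities for
arbitrary graded posets.
Bayer and Billera (\cite{Bayer-Billera}) found all the equations for Eulerian
posets; these generalized Dehn-Sommerville equations are the reason the
$cd$-index exists (\cite{Bayer-Klapper}).
For Gorenstein$^*$ posets, Karu (\cite{Karu}) proved that the $cd$-index is
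nonnegative, and by work of Stanley (\cite{Stanley}) there are no further
linear inequalities.
The inequalities for the class of all Eulerian posets, asked for by Billera
and Liu (\cite{Billera-Liu}), have been harder to find.
Bayer (\cite{Bayer-signs}) determined those that involve a single
$cd$-coefficient, and Bayer and Hetyei (\cite{BH1}) determined all of them
through rank~7.
See \cite{Bayer-survey} for a survey.

The answer in low ranks has a simple form.
If the flag number $f_S$ of an Eulerian poset is divided by $2^{|S|}$, the
resulting vector satisfies the inequalities of Billera and Hetyei.
Through rank~7, every linear inequality for Eulerian posets follows from
these inequalities and the Dehn-Sommerville equations.
In \cite[Section~6]{BH2} Bayer and Hetyei raise the question of whether this
remains true in higher ranks.
They formulate it for the more general $k$-Eulerian posets of rank $n+1$, as
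the statement ${\rm CONE}_{k,n+1}$, and they find one new facet in rank~8.
To our knowledge the statement has not been decided in any rank above~7.
We prove that, for every $k$, it is true in rank~8 and false in all higher
ranks.

The method comes from \cite{Bayer-signs} and \cite[Appendix~A]{BH1}.
There, non-Eulerian limit posets whose defects cancel are glued along selected
ranks to give an Eulerian poset.
We isolate a stronger kind of cancellation that is needed for such a gluing
to exist.
In rank~8 we show that it can always be arranged, and that the gluing can
then be carried out.
In rank~9 we give eight limit posets whose defects cancel, but whose sum
cannot be approached by Eulerian posets.

\section{Definitions}

Let $P$ be a finite graded poset of rank $n+1$.
Chains are taken in $P\setminus\{\hat0,\hat1\}$, and for $S\subseteq[1,n]$ the
number of chains with rank set $S$ is $f_S(P)$.
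Fix a positive integer $r$ and put $k=r/2$.
The {\em normalized flag vector} of $P$ has entries $\bar f_S=r^{-|S|}f_S$.
The poset $P$ is {\em $k$-Eulerian} if
\begin{equation}\label{keul}
\sum_T(-1)^{|T|}\bar f_T([x,y])=0
\end{equation}
for every interval $[x,y]$ of positive even rank.
This is equivalent to the original definition by \cite[Section~5]{BH2}.
The $1$-Eulerian posets are the Eulerian posets.
For $r=1$ we get the {\em half-Eulerian} posets, and by Philip Hall's theorem
(\ref{keul}) then says that the M\"obius function $\mu(x,y)$ is zero.
Replacing each element other than $\hat0$ and $\hat1$ by $r$ copies turns a
half-Eulerian poset $P$ into a $k$-Eulerian poset with normalized flag vector
$(f_S(P))$.
Let $\EE_k^{n+1}$ be the closed convex cone generated by the normalized flag
vectors of $k$-Eulerian posets of rank $n+1$.

The {\em $L$-vector} of a vector $(v_S)_{S\subseteq[1,n]}$ is defined by
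$v_S=\sum_{Q\cap S=\emptyset}L_Q$.
A set $Q$ is {\em even} if its maximal intervals all have even size.
The generalized Dehn-Sommerville equations say that $L_Q=0$ whenever $Q$ is
not even; let $\VV^{n+1}$ be the subspace they define.
For the normalized flag vector of an Eulerian poset, attach to $L_Q$ the word
with $e$ in the positions of $Q$ and $c$ elsewhere.
Summing and substituting $ee=cc-2d$ gives the {\em $cd$-index}.
The coefficient of a $cd$-word $w$ is denoted $[w]$, and each $d$ fills two
positions.

An {\em interval system} $\iv$ is a set, possibly empty, of nonempty intervals
of $[1,n]$, none containing another.
Its elements are its {\em members}.
An interval $K$ is {\em heavy} for $\iv$ if it contains a member, and
{\em light} otherwise.
Put $b_K(\iv)=1$ in the first case and $b_K(\iv)=0$ in the second.
Any family of intervals closed under enlargement is the family of heavy
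intervals of exactly one system.
We often abbreviate $[i,j]$ to $ij$; thus $b_{47}=b_{[4,7]}$.
Two intervals are {\em separated} if some integer lies strictly between them.

Let $\varphi_S(\iv)$ be $1$ if $S$ meets every member of $\iv$, and $0$otherwise.
Thus $\varphi_S=\prod(1-b_K)$, over the maximal intervals $K$ of
$[1,n]\setminus S$.
In particular, the functions $\varphi_S$ span the same space as the products
of the $b_K$ over families of pairwise separated intervals.
The vector $(\varphi_S(\iv))$ is the flag vector of the {\em limit poset} of
$\iv$: start with a chain, replace the part with ranks in $I$ by $N$ copies of
itself for each $I\in\iv$, divide the flag vector by $N^{|\iv|}$, and let $N$
grow.
By inclusion-exclusion its $L$-vector is given by
\begin{equation}\label{Lprod}
\sum_Q L_Q(\iv)\,e_Q=\prod_{I\in\iv}(1-e_I),
\qquad\mbox{where } e_Ae_B=e_{A\cup B}.
\end{equation}

For an interval $J$ write
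\begin{equation}\label{gdef}
g_J(\iv)=L_J(\iv)=\sum_{T\subseteq J}(-1)^{|T|}
\varphi_{T\cup([1,n]\setminus J)}(\iv).
\end{equation}
This depends only on the members contained in $J$, and it is zero if $J$ is
light.
By (\ref{Lprod}), $L_Q=\prod g_J$ over the maximal intervals $J$ of $Q$.
Also $g_{ii}=-b_{ii}$, and for systems with no one-element member,
\begin{equation}\label{g3}
g_{[i,i+2]}=b_{[i,i+1]}+b_{[i+1,i+2]}-b_{[i,i+2]}.
\end{equation}

The only values of $g_J$ are $0$ and $\pm1$.
To see this, let $J=[i,j]$ and pair the sets $T$ in (\ref{gdef}) that differ
only in $i$.
If no member inside $J$ contains $i$, all terms cancel.
If $[i,p]$ is such a member, only the terms with $T\cap[i,p]=\{i\}$ remain.
Up to sign they form a sum of the same kind for the shorter interval
$[p+1,j]$, with value~$1$ if that interval is empty.

A {\em weighting} $\lambda$ is a nonnegative function on the set of interval
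systems.
Write $\av F=\sum_\iv\lambda(\iv)F(\iv)$, and call $(\av{\varphi_S})$ the
{\em vector} of $\lambda$.
Let $\GG^{n+1}$ be the cone of all such vectors.
We use the following known results.

\begin{proposition}[\cite{Billera-Hetyei,BH1,BH2}]\label{known}
The cone $\GG^{n+1}$ is the closed convex cone generated by the flag vectors
of all graded posets of rank $n+1$.
It is also the closed convex cone generated by the normalized flag vectors of
those whose nonempty open intervals have at least $r$ elements.
For every $k$ and $n$,
\[\EE_k^{n+1}\subseteq\GG^{n+1}\cap\VV^{n+1},\]
and equality holds if $n+1\le7$.
\end{proposition}

The statement ${\rm CONE}_{k,n+1}$ of \cite{BH2} is that this inclusion is an
equality.

\section{The Main Result}

\begin{theorem}\label{main}
Let $2k$ be a positive integer.
\begin{enumerate}
\item\label{pt1} In rank $8$, $\EE_k^{8}=\GG^{8}\cap\VV^{8}$.
\item\label{pt2} In every rank $n+1\ge9$,
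$\EE_k^{n+1}\ne\GG^{n+1}\cap\VV^{n+1}$.
\item\label{pt3} The $cd$-index of every Eulerian poset of rank $9$ satisfies
\begin{multline*}
4\bigl([c^3dc^3]+[c^4dc^2]+[c^2dc^2d]\bigr)\\
{}+2\bigl([dcdc^3]+[cd^2c^3]+[dc^2dc^2]+[cdcdc^2]+[dc^3dc]+[d^2c^2d]\bigr)\\
{}+[dcd^2c]+[c^2d^3]+[dc^2d^2]+[d^4]\ \ge\ 0,
\end{multline*}
and this inequality fails at a point of $\GG^9\cap\VV^9$.
\end{enumerate}
\end{theorem}

\noindent Note.
Part~\ref{pt1} determines all linear inequalities for Eulerian posets of
rank~8.
By duality, they are, modulo the Dehn-Sommerville equations, the inequalities
$\sum a_Sf_S\ge0$ with $\sum 2^{|S|}a_S\varphi_S(\iv)\ge0$ for every $\iv$.
By \cite{Bayer-signs}, eleven of the thirteen coefficients in Part~\ref{pt3}
are individually unbounded below.

\vspace*{6pt}

\begin{proof}
Call a weighting {\em balanced} if $\av{g_JF}=0$ for every interval $J$ of odd
size and every function $F$ that depends only on the members separated
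from~$J$.
Since $g_{ii}=-b_{ii}$, no system in the support of a balanced weighting has a
one-element member.

The first lemma uses the classification of maximal chains from
\cite{Billera-Hetyei} and \cite[Section~3]{BH2}.
The added observation is that the resulting weighting is balanced.

\begin{lemma}\label{necessary}
The normalized flag vector of a $k$-Eulerian poset is the vector of a balanced
weighting.
\end{lemma}

\begin{proof}
By (\ref{keul}) each interval of rank~2 has $r$ atoms, so each longer interval
has at least $r$.
Order the elements of each rank linearly.
Given a maximal chain $\hat0=x_0<\cdots<x_{n+1}=\hat1$, declare $[i,j]$ light
if, for each $p\in[i,j]$, the element $x_p$ is among the first $r$ atoms of
$[x_{p-1},x_{j+1}]$.
Subintervals of light intervals are light, so this assigns an interval system
to the chain.
Whether $[i,j]$ is light depends only on $x_{i-1},\ldots,x_{j+1}$.
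Given $x_{i-1}$ and $x_{j+1}$, exactly $r^{j-i+1}$ choices of the elements
between them make it light.
Hence $r^{n-|S|}f_S$ maximal chains have $\varphi_S=1$.
Giving each maximal chain the weight $r^{-n}$, we obtain a weighting with
vector $(\bar f_S)$.

Let $J=[i,j]$ have odd size, and fix the elements of the chain at all ranks
outside $J$.
This fixes the members separated from $J$.
By (\ref{gdef}) the sum of $g_J$ over all completions of the chain is
$\sum_T(-1)^{|T|}r^{|J|-|T|}f_T([x_{i-1},x_{j+1}])$, which is zero by
(\ref{keul}).
\end{proof}

We prove Parts~\ref{pt2} and~\ref{pt3} first.
Let $n\ge8$, and define
\begin{align*}
\Theta&=b_{37}-b_{47}+b_{12}(b_{47}-b_{67})+(1-b_{12})(b_{48}-b_{68})
        -b_{34}(1-b_{68}),\\
\Lambda&=\Theta+(b_{14}-b_{24})b_{67}+(b_{24}-b_{23})b_{78}
        -b_{12}b_{45}b_{78}.
\end{align*}
Every product here involves pairwise separated intervals, so $\av\Lambda$ is a
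linear form in the vector of the weighting.
We bound it with the help of the product $b_{67}b_{78}$, which the vector does
not record.
(The use of an unrecorded product to relate recorded ones is borrowed from the
proof of Bell's inequality \cite{Bell}.)

\begin{lemma}\label{ineq}
Every balanced weighting satisfies $\av\Lambda\ge0$.
\end{lemma}

\begin{proof}
Recall that $b_K\le b_{K'}$ when $K\subseteq K'$.
If $b_{68}=1$, then
$\Theta\ge b_{12}(b_{47}-b_{67})\ge b_{12}b_{45}(1-b_{67})$.
If $b_{68}=0$, then $b_{67}=b_{78}=0$ and $\Theta\ge b_{37}-b_{34}\ge0$.
In both cases
\[\Theta-b_{12}b_{45}b_{78}\ge-b_{12}b_{67}b_{78}.\]
Moreover,
\[(b_{14}-b_{24})b_{67}+(b_{24}-b_{23})b_{78}
\ge(b_{14}-b_{23})b_{67}b_{78}\ge(b_{13}-b_{23})b_{67}b_{78}.\]
Adding these and using (\ref{g3}) gives $\Lambda\ge-g_{13}b_{67}b_{78}$ on the
support of the weighting.
Balance at $J=[1,3]$ gives $\av{g_{13}b_{67}b_{78}}=0$.
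\end{proof}

\begin{lemma}\label{example}
There is a weighting with vector in $\VV^{n+1}$ and $\av\Lambda=-1$.
\end{lemma}

\begin{proof}
Give weight~1 to each of the eight systems below.
The middle column lists the terms of (\ref{Lprod}) indexed by sets that are
not even, with the abbreviation $\alpha=1-e_{12}-e_{23}+e_{13}$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|l|r}
\iv&\mbox{noneven terms}&\Lambda\\ \hline
\{12,23,45,67,78\}&\alpha e_{68}+e_{13}(1-e_{67}-e_{78})-e_{15}(1-e_{78})&-1\\
                  &\quad{}-(1-e_{12})e_{48}+e_{17}+e_{28}&\\
\{12,23,68\}&-\alpha e_{68}+e_{13}&0\\
\{13,34,67\}&-e_{13}(1-e_{67})&0\\
\{13,25,78\}&-e_{13}(1-e_{78})+e_{15}(1-e_{78})&0\\
\{12,34,47,58\}&(1-e_{12})e_{48}+e_{37}-e_{17}&0\\
\{34,56,67\}&e_{57}-e_{37}&0\\
\{57,78\}&-e_{57}&0\\
\{28\}&-e_{28}&0
\end{array}
\]
The middle column sums to $0$ and the last column sums to $-1$.
\end{proof}

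Lemmas~\ref{necessary} through~\ref{example} give Part~\ref{pt2}.

For Part~\ref{pt3} take $n=8$ and $k=1$.
If $w$ is a $cd$-word with $t$ letters $d$, let $\iv_w$ consist of the $t$
pairs of positions that they fill.
By (\ref{Lprod}) the vector of $\iv_w$ has $cd$-index $2^tw$.
So on $\VV^9$ the form $\av\Lambda$ equals $\sum_w2^{-t}\Lambda(\iv_w)[w]$.
Put $y_i=1$ if a $d$ of $w$ begins at position $i$, and $y_i=0$ otherwise.
Then $y_iy_{i+1}=0$, and the definition of $\Lambda$ reduces to
\[
\Lambda(\iv_w)=\begin{cases}
y_1(1-y_3)&\mbox{if }y_6=1,\\
y_3(2-y_5)+y_1y_5&\mbox{if }y_7=1,\\
y_4+y_5(1-y_3)&\mbox{otherwise.}
\end{cases}
\]
Listing the words for which this is nonzero shows that the expression in
Part~\ref{pt3} is $8\av\Lambda$.

\medskip

Part~\ref{pt1} takes five more lemmas, and from now on $n=7$.
Let $\JJ$ be the set of the nine intervals of size $3$, $5$ or $7$.
The only separated pair in $\JJ$ is $[1,3]$, $[5,7]$.
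The members of a system that lie in $[1,3]$ form its {\em left part}, and
those in $[5,7]$ form its {\em right part}.
In the absence of one-element members there are five possible left parts.
The part $\{12,23\}$ has $g_{13}=1$, the part $\{13\}$ has $g_{13}=-1$, and
the parts $\emptyset$, $\{12\}$, $\{23\}$ have $g_{13}=0$.
Right parts are described in the same way.

\begin{lemma}\label{rebalance}
Every point of $\GG^8\cap\VV^8$ is the vector of a balanced weighting.
\end{lemma}

\begin{proof}
The weightings with the given vector form a nonempty compact set.
Let $J$ have odd size and let $K$ be separated from $J$.
Since $g_J(1-b_K)=\sum_{Q\subseteq K}L_{J\cup Q}$, all these weightings satisfy
\begin{equation}\label{linear}
\av{g_J}=\av{g_Jb_K}=0.
\end{equation}
In particular, no one-element members occur.
If $J\in\JJ$ is not $[1,3]$ or $[5,7]$, then at most one interval of size at
least~2 is separated from $J$, so (\ref{linear}) gives balance at $J$.
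The functions of the left part are spanned by $1$, $b_{12}$, $b_{23}$,
$b_{13}$ and $b_{12}b_{23}$.
Thus the weighting is balanced exactly when
\[s=\av{b_{12}b_{23}\,g_{57}}\qquad\mbox{and}\qquad
s'=\av{g_{13}\,b_{56}b_{67}}\]
both vanish.
Choose it to minimize $|s|+|s'|$, and suppose the minimum is positive.
By symmetry we may assume $s\ne0$.

By (\ref{linear}), the weighted sum of $g_{57}$ over the systems with a given
left part is $s$ for the parts $\{12,23\}$ and $\{13\}$.
It is $-s$ for the parts $\{23\}$ and $\{12\}$.
So the support contains two systems with left parts $\{12,23\}$, $\{13\}$ and
$g_{57}={\rm sign}(s)$, and two systems with left parts $\{23\}$, $\{12\}$ and
$g_{57}=-{\rm sign}(s)$.
Name these four systems $X_+$, $Y_+$, $X_-$, $Y_-$, so that the subscript is
the sign of $g_{57}$ and the $X$'s have the member $23$.
In all four, $13$ and $57$ are heavy.
With unit weights they contribute ${\rm sign}(s)$ to $s$ and $0$ to $s'$.

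We will alter them so that they contribute $0$ to both $s$ and $s'$.
In one case a fifth system of the support is also altered, without changing
its left or right part.
The alterations transfer heavy intervals from one system to another, so they
preserve the total of each $b_K$.
To see that they preserve the total vector, it remains to check the products
$b_Kb_L$ for separated $K$ and $L$ of size at least~2, since three such
intervals do not fit in $[1,7]$.
Shifting a small weight from the old systems to the new ones then lowers $|s|$
and keeps $s'$, which is a contradiction.

For each sign $\epsilon$, consider the intervals heavy for $X_\epsilon$ and
light for $Y_\epsilon$.
Call two of them adjacent if one arises from the other by adding one integer.
Let $Z_\epsilon$ be the connected component of $23$.
No interval of $Z_\epsilon$ contains $13$ or $57$, or lies in $57$.
Also $12\notin Z_\epsilon$, as its only possible neighbor is $13$.

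{\em Case 1: for some $\epsilon$, neither $45$ nor $46$ is in $Z_\epsilon$.}
Transfer all of $Z_\epsilon$ from $X_\epsilon$ to $Y_\epsilon$.
Since $Z_\epsilon$ is a whole component, both families of heavy intervals stay
closed under enlargement.
Consider $b_Kb_L$ with $K$ to the left of $L$.
If $L\subseteq[5,7]$, then $b_L$ is the same in the two systems and does not
change.
Otherwise $K=12$ and $L$ is $45$, $46$ or $47$, and neither factor changes.
So the total is preserved.
The pairs $X_+,Y_+$ and $X_-,Y_-$ now have the same two left parts, and the
contributions to $s$ and $s'$ are zero.

{\em Case 2: each of $Z_+$ and $Z_-$ contains $45$ or $46$.}
Then both contain $24$, the only possible neighbor of $23$.
So $24$ and $34$ are light for $Y_+$ and $Y_-$.
The interval $46$ is heavy for $X_-$.
It is also heavy for $Y_+$, which has the member $56$, and therefore $45$ is
heavy for $X_+$.

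Transfer $67$ from $X_+$ to $X_-$ and from $Y_+$ to $Y_-$, and exchange the
values of $b_{34}$ between $X_+$ and $X_-$.
Afterwards $g_{57}=b_{56}b_{67}=0$ in all four systems.
The only products affected are $b_Kb_{67}$ with $K\subseteq[1,4]$.
Both before and after, their totals are $1$ for $K=12,23,24$, they are $2$ for
$K=13,14$, and for $K=34$ the total is the original value of $b_{34}(X_+)$.

Closure under enlargement can fail only if $X_-$ receives $34$ while $35$ is
light for it.
In that event $X_+$ originally had the members $34$ and $45$, so
$g_{35}(X_+)=1$.
By (\ref{linear}) some system in the support has $g_{35}=-1$; that is, $35$ is
one of its members.
Transfer $35$ from this fifth system to $X_-$.
This is allowed, since $25$ and $36$ are heavy for $X_-$.
No product is affected, since no interval of size at least~2 is separated
from~$35$.
\end{proof}

We next record how the limit posets of a balanced weighting are to be glued.
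A {\em scheme} is a finite nonempty set $\Omega$ with involutions $\sigma_J$
for $J\in\JJ$.
Each $\omega\in\Omega$ carries a nonempty interval system without one-element
members, and a list of intervals $I_1(\omega),\ldots,I_M(\omega)$, where $M$
does not depend on $\omega$.
Functions of interval systems are regarded as functions on $\Omega$.
We require the following.
\begin{enumerate}
\item[(S1)] $g_J(\sigma_J\omega)=-g_J(\omega)$, and $\sigma_J$ fixes $\omega$
if $g_J(\omega)=0$.
\item[(S2)] $\sigma_{13}$ preserves right parts, $\sigma_{57}$ preserves left
parts, and these two involutions commute.
\item[(S3)] The intervals in the list of $\omega$ are exactly its heavy
intervals, with repetitions allowed.
\item[(S4)] $I_t(\sigma_J\omega)\setminus J=I_t(\omega)\setminus J$ for all
$t$.
\end{enumerate}
A four-element orbit of $\sigma_{13}$ and $\sigma_{57}$ is a {\em square}.
The scheme {\em represents} $\lambda$ if the number of elements carrying $\iv$
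is a fixed positive multiple of $\lambda(\iv)$.

\begin{lemma}\label{scheme}
Every nonzero integral balanced weighting that vanishes on the empty system is
represented by a scheme.
\end{lemma}

\begin{proof}
Start with a set having $\lambda(\iv)$ elements for each $\iv$.
By balance, the elements with $g_J=1$ can be matched to those with $g_J=-1$ so
that partners have the same members separated from $J$.
Let $\sigma_J$ exchange partners.
Balance also shows that the four sets on which $(g_{13},g_{57})=(\pm1,\pm1)$
have equal sizes.
Split their union into quadruples with one element from each set, and choose
the partners for $\sigma_{13}$ and $\sigma_{57}$ within these quadruples.
Now (S1) and (S2) hold.

Put $\kappa_\omega(K)=3^{|K|}b_K(\omega)$, with value $0$ on the empty
interval.
Give $\omega$ a set $E(\omega)$ of tokens, of which
\[\kappa_\omega([i,j])-\kappa_\omega([i+1,j])-\kappa_\omega([i,j-1])
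+\kappa_\omega([i+1,j-1])\]
are copies of $[i,j]$.
This number is $0$ if $[i,j]$ is light, and at least $3^{j-i}$ if it is heavy.
By telescoping, exactly $\kappa_\omega(K)$ tokens lie inside an interval $K$.
In particular there are $M=3^7$ tokens.

Suppose $\sigma_J$ moves $\omega$, and let $J\subseteq A\subseteq[1,7]$.
A maximal interval of $A$ either contains $J$, and so is heavy for both
$\omega$ and $\sigma_J\omega$, or is separated from $J$.
Hence $\omega$ and $\sigma_J\omega$ have equally many tokens inside $A$.
By inclusion-exclusion there is a bijection $E(\omega)\to E(\sigma_J\omega)$
that preserves the part of each token outside $J$.
Choose these bijections so that partners get inverse maps, and use the
identity when $\sigma_J$ fixes $\omega$.

The bijections around a square must be chosen to commute.
Write the square as $\{\omega_{\epsilon\eta}\}$, where $\epsilon$ and $\eta$
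are the signs of $g_{13}$ and $g_{57}$.
It suffices to divide its tokens into quadruples, one token from each corner,
so that tokens with the same $\eta$ agree outside $[1,3]$ and tokens with the
same $\epsilon$ agree outside $[5,7]$.
By the preceding paragraph, among the tokens containing $4$ the distribution
of left endpoints depends only on $\epsilon$, and that of right endpoints
depends only on $\eta$.

For each $\eta$, match the tokens of $\omega_{+\eta}$ that contain $4$ but not
$7$ with those of $\omega_{-\eta}$, preserving right endpoints.
Complete each matched pair $[i,j]$, $[i',j]$ by a token $[i,7]$ of
$\omega_{+,-\eta}$ and a token $[i',7]$ of $\omega_{-,-\eta}$.
There are enough of these, because each corner has at most $3^{7-i}$ tokens
inside $[i,6]$ and at least $3^{7-i}$ copies of $[i,7]$.

Three classes of tokens remain: those inside $[1,3]$, those containing
$[4,7]$, and those inside $[5,7]$.
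Each class has the same size at all four corners.
In the first two classes the multiset of intervals depends only on $\epsilon$.
Pair equal tokens of $\omega_{\epsilon+}$ and $\omega_{\epsilon-}$, and within
each class match the pairs for the two values of $\epsilon$ arbitrarily.
Treat the third class in the same way, with $\epsilon$ and $\eta$ exchanged.

Finally, replace each $\omega$ by $M!$ elements, one for each ordering of
$E(\omega)$, and let $\sigma_J$ carry the orderings along the chosen
bijections.
The orderings are the required lists.
\end{proof}

For $A\subseteq[1,7]$, write $\omega\sim_A\omega'$ if $\omega'$ can be reached
from $\omega$ by involutions $\sigma_J$ with $J\subseteq A$.
We will form a poset from these equivalence relations, as is done for chamber
systems (\cite{Tits}).
The next lemma prevents unwanted identifications.
It uses the standard mod~2 covers of a graph, one rank at a time; compare the
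rank-by-rank construction of covers of abstract polytopes by Monson and
Schulte (\cite{Monson-Schulte}).

\begin{lemma}\label{cover}
The scheme in Lemma~\ref{scheme} can be chosen so that, for $1\le a<b\le7$,
\begin{equation}\label{intersect}
\omega\sim_{[1,b-1]}\omega'\ \mbox{ and }\ \omega\sim_{[a+1,7]}\omega'
\quad\mbox{imply}\quad\omega\sim_{[a+1,b-1]}\omega'.
\end{equation}
\end{lemma}

\begin{proof}
Regard a scheme as a graph, with an edge labeled $J$ for each pair exchanged
by $\sigma_J$.
Assign to the edges vectors in a finite ${\mathbb F}_2$-space $W$, giving
opposite sides of each square the same vector.
On $\Omega\times W$, let $\sigma_J$ fix $(\omega,z)$ if it fixes $\omega$.
Otherwise let it send $(\omega,z)$ to $(\sigma_J\omega,z+v)$, where $v$ is the
vector of the edge used.
With systems and lists inherited from $\Omega$, this is a scheme representing
the same weighting.

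First apply this with $W={\mathbb F}_2$, assigning $1$ to the edges labeled
$[1,3]$ and $0$ to the others.
From now on each element has a parity, which changes along the edges labeled
$[1,3]$ and no others.

Then apply it for $j=3,\ldots,7$ in turn, as follows.
The edges whose label has right endpoint $j$ get distinct basis vectors, except
that the two sides of a square labeled $[5,7]$ share one.
All other edges get $0$.
We claim that after step $j$, for every $i\ge2$,
\begin{equation}\label{onestep}
\mbox{elements related by both $\sim_{[1,j-1]}$ and $\sim_{[i,j]}$ are related
by $\sim_{[i,j-1]}$.}
\end{equation}
By the first relation the two elements have the form $(\omega,z)$ and
$(\omega',z)$.
The second gives a walk from $\omega$ to $\omega'$, with labels inside $[i,j]$,
whose vectors sum to zero.
Parity is constant on this walk, so it does not use both of two edges sharing
a basis vector.
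It therefore uses each edge with right endpoint $j$ an even number of times.
Only along such edges can it enter or leave the $\sim_{[i,j-1]}$ class of
$\omega$, so it ends in that class.
Edges with labels inside $[i,j-1]$ carry the vector $0$, and the claim follows.

Later steps assign $0$ to all edges with labels inside $[1,j]$, so they
preserve (\ref{onestep}).
For $j=2$ it is trivial.
Applying it with $i=a+1$ and $j=7,6,\ldots,b$ gives (\ref{intersect}).
\end{proof}

Let $P$ be a graded poset of rank~8, and let $J$ be an interval of odd size.
Define
\begin{equation}\label{delta}
\delta_J(P)=\sum_C\Bigl|\sum_{C'\supseteq C}(-1)^{|C'\setminus C|}\Bigr|,
\end{equation}
where $C$ runs over the chains with rank set $[1,7]\setminus J$, and $C'$ runs
over the chains containing $C$.
The inner sum is $-\mu(x,y)$, where $x$ and $y$ are the elements of
$C\cup\{\hat0,\hat1\}$ just below and just above $J$.
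So $P$ is half-Eulerian exactly when all $\delta_J(P)$ vanish.

\begin{lemma}\label{posets}
Given a scheme satisfying (\ref{intersect}), there are graded posets $P_N$ of
rank $8$ such that, as $N\to\infty$,
\[f_S(P_N)=N^M\sum_{\omega\in\Omega}\varphi_S(\omega)+O(N^{M-1}).\]
Moreover, $\delta_J(P_N)=O(N^{M-1})$ for $J\in\JJ$, and $\delta_J(P_N)=0$ for
$|J|=1$.
\end{lemma}

\begin{proof}
For $1\le j\le7$, let $x_j(\omega)$ be the class of $\omega$ under
$\sim_{[1,7]\setminus\{j\}}$, regarded as an element of rank $j$.
Declare $x_i(\omega)<x_j(\omega)$ for $i<j$, and adjoin $\hat0$ and $\hat1$.
By (S2), the involutions with $J\subseteq[1,j-1]$ commute with those with
$J\subseteq[j+1,7]$.
So if $x_j(\omega)=x_j(\omega')$, there is an $\omega''$ with
$\omega\sim_{[j+1,7]}\omega''\sim_{[1,j-1]}\omega'$.
It agrees with $\omega$ in ranks up to $j$, and with $\omega'$ from rank $j$
on.
It follows that $<$ is transitive and that every chain has the form
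$\{x_j(\omega):j\in S\}$.
We obtain a graded poset $P$ of rank~8.

For nonempty $S$ we claim that
\begin{equation}\label{chains}
x_j(\omega)=x_j(\omega')\mbox{ for all }j\in S
\quad\Longleftrightarrow\quad\omega\sim_{[1,7]\setminus S}\omega'.
\end{equation}
The implication to the left and the case $|S|=1$ are clear.
For the rest use induction, and let $a<b$ be the two largest elements of $S$.
Apply the claim for $S\setminus\{b\}$ and commute the involutions below $a$
past those above $a$.
After moving $\omega'$ within its $\sim_{[1,7]\setminus S}$ class, we may then
assume $\omega\sim_{[a+1,7]}\omega'$.
Since $x_b(\omega)=x_b(\omega')$, moving $\omega'$ further by involutions with
$J\subseteq[b+1,7]$ gives $\omega\sim_{[1,b-1]}\omega'$ as well.
Now (\ref{intersect}) proves the claim.

For $x=x_j(\omega)$ put $U(x)=\{t:j\in I_t(\omega)\}$.
By (S4) this does not depend on the choice of $\omega$.
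Put $U(\hat0)=U(\hat1)=\emptyset$.
Let $P_N$ consist of the pairs $(x,z)$ with $x\in P$ and $z:U(x)\to[1,N]$.
Declare $(x,z)<(x',z')$ if $x<x'$ and the maps $z$, $z'$ agree on
$U(x)\cap U(x')$.
Since the $I_t(\omega)$ are intervals, $x<x'<x''$ implies
$U(x)\cap U(x'')\subseteq U(x')$.
Hence $P_N$ is a graded poset of rank~8.

Over the chain $\{x_j(\omega):j\in S\}$ of $P$ lie $N^m$ chains of $P_N$, where
$m$ counts the $t$ for which $I_t(\omega)$ meets $S$.
By (S3), $m=M$ exactly when $\varphi_S(\omega)=1$.
In that case $S$ is nonempty and every interval disjoint from $S$ is light.
By (S1) and (\ref{chains}), no other element of $\Omega$ then gives the same
chain.
This proves the formula for $f_S$.

Now fix $J$ of odd size and a chain $C_0$ of $P$ with rank set
$[1,7]\setminus J$.
Let $\Gamma$ be the set of $\omega$ that give $C_0$.
The number $u$ of indices $t$ with $I_t(\omega)\subseteq J$ is constant on
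$\Gamma$, and $N^{M-u}$ chains $C$ of $P_N$ lie over $C_0$.
Count the extensions of such a $C$ as in the preceding paragraph.
By (\ref{gdef}), the inner sum in (\ref{delta}) is
\[N^u\sum_{\omega\in\Gamma}g_J(\omega)+O(N^{u-1}).\]
If $J\in\JJ$, then $\sigma_J$ preserves $\Gamma$ and reverses the sign of
$g_J$, so the leading term vanishes.
Summing over $C$ and $C_0$ gives $\delta_J(P_N)=O(N^{M-1})$.
If $|J|=1$, then $|\Gamma|=1$ and $u=0$.
So $C$ has exactly one proper extension, and the inner sum is zero.
\end{proof}

The remaining defects are removed by inserting small pieces.

\begin{lemma}\label{repair}
There is a constant $B$ with the following property.
If $P$ is a graded poset of rank $8$ with $\delta_J(P)=0$ for $|J|=1$, then
some half-Eulerian poset of rank $8$ has all its flag numbers within
$B\sum_{J\in\JJ}\delta_J(P)$ of those of~$P$.
\end{lemma}

\begin{proof}
For odd $m\ge3$ we use two pieces of rank $m+1$.
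One is the chain, with $\mu=0$.
The other is obtained from the chain by taking two copies of the ranks $[1,2]$
and then three copies of the ranks $[2,m]$.
It has six maximal chains, and Hall's theorem gives $\mu=-(2-1)(3-1)=-2$.
In a proper interval of either piece, the ranks with more than one element
form a set of even size.
So a proper interval of positive even rank has an interior element comparable
to all its elements, and hence has $\mu=0$.

To insert a piece between $x<y$ of rank difference $m+1$, identify its bottom
with $x$ and its top with $y$.
This does not change the order among old elements.
It changes $\mu(x,y)$ by $+1$ for the first piece and by $-1$ for the second.

Treat the intervals $J=[i,j]$ of $\JJ$ one at a time, in order of increasing
size.
For all $x<y$ of ranks $i-1$ and $j+1$ in the current poset, insert
$|\mu(x,y)|$ pieces so that $\mu(x,y)$ becomes zero.
An interval with a new endpoint is either a proper interval of a piece, or has
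an interior element (the relevant $x$ or $y$) comparable to all its elements.
If it has positive even rank, it therefore has $\mu=0$.
An interval with old endpoints changes only if its interior ranks include $J$.
Thus $\delta_J$ becomes zero, and $\delta_{J'}$ stays zero for one-element $J'$
and for those $J'$ already treated.

The step for $J$ adds at most $6\delta_J$ maximal chains, and so at most
$6\cdot2^7\delta_J$ chains in all, where $\delta_J$ is measured just before the
step.
A chain occurs in at most one inner sum of (\ref{delta}).
Hence each flag number and each $\delta_{J'}$ grows by at most
$6\cdot2^7\delta_J$.
There are only nine steps, so the bound follows.
\end{proof}

We can now finish Part~\ref{pt1}.
By Lemma~\ref{rebalance}, a point of $\GG^8\cap\VV^8$ is the vector of a
balanced weighting.
The balanced weightings are the nonnegative solutions of finitely many linear
equations with integer coefficients, so it suffices to treat integral ones.
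The empty system is balanced by itself, and its vector is the flag vector of a
chain, which is half-Eulerian.
So we may assume that the empty system has weight zero and that the weighting
is nonzero.

Lemmas~\ref{scheme} through~\ref{repair} then give half-Eulerian posets whose
flag vectors, divided by $N^M$, converge to a positive multiple of the given
point.
Replacing their elements by $r$ copies shows that the point lies in $\EE_k^8$.
The opposite inclusion is part of Proposition~\ref{known}.
\end{proof}

\end{document}
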